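\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Ancient curvature flows without a curvature bound]
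{Ancient solutions to curvature flows on the sphere without a curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryan, Ivaki and Scheuer proved that convex, quasi-ancient solutions of curvature flows in $\Sp^{n+1}$ are round if their mean curvature is bounded backwards in time, and asked whether the bound is needed. We show that the answer depends on the speed $F$. The bound can be dropped under an integral condition on $F$, and for every $F$ it can be relaxed to a growth condition with optimal exponent. For strictly increasing, $1$-homogeneous speeds, all convex ancient solutions are round if and only if $\int_1^\infty dq/(qF(q,1,\dots,1))<\infty$. Otherwise, as for the harmonic mean curvature, a smooth, strictly convex ancient solution comes out of every lune. For homogeneous speeds of degree $p\neq1$, rigidity holds if $p<1$, if $n\le2$, or if the speed satisfies a mild non-oscillation condition, which cannot be omitted.
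\end{abstract}

\maketitle

\section{Introduction}

Let closed, convex hypersurfaces $M_t=x(t,M^n)$ of the unit sphere move by
\begin{equation}\label{flow}
\partial_tx=-F\nu,\qquad x\colon(-T,0)\times M^n\to\Sp^{n+1}.
\end{equation}
Here $\nu$ points out of the convex body $K_t$ bounded by $M_t$, and $F$ depends on the principal curvatures $\kappa_i$. Solutions are always smooth. Our speeds are those of Bryan, Ivaki and Scheuer \cite{BIS}.

\begin{ass}\label{ass}
With $\Gamma_+=(0,\infty)^n$, the function $F\in C^\infty(\Gamma_+)\cap C^0(\bar\Gamma_+)$ is symmetric, $F(0)=0$, and on $\Gamma_+$ we have $F>0$ and $\partial F/\partial\kappa_i\ge0$.
\end{ass}

We say that $F$ is \emph{strictly increasing} if $\partial F/\partial\kappa_i>0$ on $\Gamma_+$. Let $(-T_S,0)$ be the maximal time interval of a flow of strictly convex geodesic spheres collapsing at $t=0$. Write $\rho_S(t)$ for their radius and $\kappa_S=\cot\rho_S$ for their principal curvature, so that $\kappa_S\to0$ as $t\to-T_S$. As in \cite{BIS}, a convex solution is \emph{quasi-ancient} if $T=T_S$. When $T_S=\infty$ this means that it is ancient. We call $F$ \emph{rigid} if every convex, quasi-ancient solution is a flow of geodesic spheres, equators included.

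By \cite[Theorem 1.2]{BIS}, a convex, quasi-ancient solution with $\limsup_{t\to-T_S}\max_{M_t}H<\infty$ is a flow of geodesic spheres, provided that it is strictly convex or that $F\in C^1(\bar\Gamma_+)$. That paper leaves open whether quasi-ancient solutions with unbounded $H$ exist. Our first theorem concerns all speeds, and needs neither strict convexity nor regularity of $F$ at $\partial\Gamma_+$.

\begin{thm}\label{main}
Let $F$ satisfy Assumption \ref{ass} and let $M_t$ be a convex, quasi-ancient solution of \eqref{flow}. Each of the following conditions implies that $M_t$ is a flow of geodesic spheres:
\begin{enumerate}[(i)]
\item $\displaystyle\int_0^1\frac{ds}{F(c/s,s,\dots,s)}<\infty$ for every $c>0$;
\item $\displaystyle\liminf_{t\to-T_S}\ \kappa_S(t)\max_{M_t}H=0$.
\end{enumerate}
\end{thm}

Condition (i) involves only the speed. It holds if $n=1$, if $T_S<\infty$, or if $F(q,0,\dots,0)>0$ for some $q$. Condition (ii) holds if $H$ is bounded. For $n\ge2$ the factor $\kappa_S$ cannot be replaced by $\kappa_S^{1+\eta}$ for any $\eta>0$; see Example \ref{rate}.

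For homogeneous speeds we can say much more. Write
\[
F_m(a,b)=F(\underbrace{a,\dots,a}_{m},\underbrace{b,\dots,b}_{n-m}).
\]
A \emph{lune} is the intersection of two closed hemispheres whose centers are neither equal nor antipodal.

\begin{thm}\label{hom}
Let $F$ satisfy Assumption \ref{ass} and be homogeneous of degree $p>0$.
\begin{enumerate}[(i)]
\item If $p<1$, then $F$ is rigid.
\item If $p=1$, then $F$ is rigid provided that
\begin{equation}\label{osgood}
\int_1^\infty\frac{dq}{q\,F(q,1,\dots,1)}<\infty.
\end{equation}
If \eqref{osgood} fails and $F$ is strictly increasing, then every lune is the backwards limit of a strictly convex ancient solution.
\item If $p>1$, then $F$ is rigid provided that the limits
\begin{equation}\label{tame}
\gamma_m=\lim_{s\to0}\frac{\log F_m(1,s)}{\log s},\qquad 2\le m\le n-1,
\end{equation}
exist. In particular $F$ is rigid if $n\le2$.
\item For every $p>1$ and $n\ge3$, some strictly increasing $F$ of degree $p$ admits a strictly convex ancient solution which is not a flow of geodesic spheres.
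\end{enumerate}
\end{thm}

Thus all speeds of degree $p$ in dimension $n$ are rigid exactly when $p<1$, or $n=1$, or $n=2$ and $p\ne1$. The limits \eqref{tame} exist for every power of a semialgebraic function. For the elementary symmetric polynomials $\sigma_k$, the theorem shows that all positive powers of $\sigma_k$ are rigid, whereas $(\sigma_k/\sigma_l)^{p/(k-l)}$, $1\le l<k\le n$, is rigid if and only if $p\neq1$. We do not classify the non-round solutions, and outside the $1$-homogeneous class we do not claim that our conditions on $F$ are necessary.

Rigidity without a curvature bound was known for the curve shortening flow \cite{BL}, for the mean curvature flow \cite{BI,HS}, and for strictly convex solutions when $F$ is strictly increasing, $1$-homogeneous and either convex, or concave with $H\le cF$ \cite[Theorem 4.1]{BIS}. Bryan, Kr\"oner and Scheuer \cite{BKS} treated powers $p>1$ of convex speeds under a pinching condition on the solution. All these speeds have $F(1,0,\dots,0)>0$, so Theorem \ref{main}(i) contains these results and removes the pinching condition. For expanding flows in Euclidean space, Risa and Sinestrari \cite{RS1} proved that solutions coming out of a point are round. They observed that any other convex ancient solution would have to come out of a larger set, such as a segment. Lunes are the polar bodies of segments.

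As in \cite{BIS,BL,RS1}, our first tool is Aleksandrov reflection, whose parabolic form is due to Chow and Gulliver \cite{CG}. We apply it before knowing the backwards limit, and obtain a rotational symmetry. If the limit is not a hemisphere, then near its edge some curvatures have size at least $c/\e$ and the others at least $\e$, where $\e$ measures the distance to the edge. This is the origin of the integral conditions. For $p>1$ we show that the solution must stick to the boundary of its backwards limit. A persistence of flat sides, of the kind studied in \cite{AMZ}, then gives a contradiction. The examples are limits of increasingly eccentric solutions, as are the ancient ovaloids in \cite{HH,RS2}.

Section \ref{prelim} collects notation and basic facts. Section \ref{reflection} contains the reflection principle, and Section \ref{limit} the proof of Theorem \ref{main}. Section \ref{high} treats speeds of degree greater than one. The non-round solutions are constructed in Section \ref{examples}.

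\section{Preliminaries}\label{prelim}

A convex body is a set $K=\cC\cap\Sp^{n+1}$, where $\cC\subsetneq\R^{n+2}$ is a closed convex cone with non-empty interior. We put
\[
\cC^*=\{b\colon\ip{b}{x}\ge0\ \text{for all }x\in\cC\},\qquad K^*=\cC^*\cap\Sp^{n+1}.
\]
A point $x$ of the sphere lies in $K$ (in $\inte K$) if and only if $\ip xb\ge0$ ($>0$) for all $b\in K^*$. Suppose that $\partial K$ is smooth. If $\cC$ contains a line, it equals its tangent cone at the points of this line, so $K$ is a hemisphere. Otherwise $K^*$ has non-empty interior. We write $\cC_t$ for the cone over $K_t$. Since $F\ge0$, these cones decrease in time. Principal curvatures are compared in increasing order.

\begin{lemma}\label{avoid}
Let $K,K'$ be convex bodies with smooth boundaries. Suppose that $\dist(\cdot,\Sp^{n+1}\setminus K)$, restricted to $K'$, has a local minimum $d>0$ at $x'$, and let $x\in\partial K$ be nearest to $x'$. Then $x'\in\partial K'$, the geodesic from $x'$ to $x$ has the outward normals as its end tangents, and $\kappa_i(x')\ge\kappa_i(x)$.
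\end{lemma}

\begin{proof}
The first two claims follow from minimality. The rotation in the plane spanned by $x,x'$ which takes $x'$ to $x$ moves no point by more than $d$. So it maps a neighborhood of $x'$ in $K'$ into $K$, and the boundaries touch at $x$.
\end{proof}

This gives the \emph{avoidance principle}. If $K'_t\subset\inte K_t$ initially, $\partial K_t$ solves \eqref{flow}, and $\partial K_t'$ moves inwards with speed at least $F$, then the distance between the boundaries does not decrease.

At a point $Z\ne0$, the hypersurface $\partial\cC_t$ has
\begin{equation}\label{cone}
\text{principal curvatures }0,\ \kappa_1/|Z|,\dots,\kappa_n/|Z|\quad\text{and inward speed }|Z|F.
\end{equation}
If $e=e_{n+2}\in\inte K_t$, then $\cC_t=\{(z,w)\in\R^{n+1}\times\R\colon w\ge u(z,t)\}$, where $u(\cdot,t)$ is the support function of a compact convex set $P_t\subset\R^{n+1}$. On $\Sp^n$, $u$ is the cotangent of the radial function of $M_t$ around $e$. Let $\mathfrak r_i(u)$ be the eigenvalues of $\nabla^2u+ug$ on the round $\Sp^n$. If $|u|\le R$ on $\Sp^n$, then $|Du|\le R$, and \eqref{cone} and the formulas for Euclidean graphs give
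\begin{equation}\label{graph}
\Lambda^{-1}\mathfrak r_i\le\kappa_i\le\mathfrak r_i,\qquad F(\kappa)\le\partial_tu\le\Lambda F(\kappa),\qquad\Lambda=(1+R^2)^{3/2}.
\end{equation}

Evolution equations are needed only in Section \ref{examples}. Let $F$ be homogeneous of degree $p$, let the solution be strictly convex, and put $\Box=F^{ij}\nabla_i\nabla_j$, $\mathsf A=F^{ij}(h^2)_{ij}$ and $\mathsf B=F^{ij}g_{ij}$. Then
\begin{align}
(\partial_t-\Box)F&=(\mathsf A+\mathsf B)F,\qquad(\partial_t-\Box)\nu=\mathsf A\nu+(p+1)Fx,\label{evF}\\
(\partial_t-\Box)h_i^j&=F^{kl,rs}\nabla_ih_{kl}\nabla^jh_{rs}+(\mathsf A-\mathsf B)h_i^j-(p-1)F(h^2)_i^j+(p+1)F\delta_i^j.\label{evh}
\end{align}
For $F$ and $h$ see \cite[Lemma 2.1]{BIS}. The equation for $\nu\in\R^{n+2}$ follows from $\partial_t\nu=\nabla F+Fx$ and $\Box\nu=\nabla F-\mathsf A\nu-pFx$.

\section{Aleksandrov Reflection and Symmetry}\label{reflection}

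For $V\in\Sp^{n+1}$ let $R_Vx=x-2\ip xVV$. In this section $M_t$ is any convex solution.

\begin{defn}
Let $\cR_t$ be the set of $V\in\Sp^{n+1}$ such that $R_Vx\in K_t$ whenever $x\in K_t$ and $\ip xV\le0$. A point $x\in K_t$ is an \emph{obstruction} for $V$ if there is $b\in K_t^*$ with
\[
\ip xV\le0,\qquad\ip bV\le0,\qquad\ip{R_Vx}{b}\le0.
\]
Let $\cA_t$ be the set of $V$ without obstructions.
\end{defn}

The triples $(x,V,t)$ for which $x$ is an obstruction form a closed set. Hence $V\in\cA_t$ is an open condition on $(V,t)$. The condition $V\in\cR_t$ is closed, since it suffices to test it on interior points with $\ip xV<0$. Clearly $\inte K_t\subset\cA_t$.

\begin{lemma}\label{static}
The following hold at each time.
\begin{enumerate}[(i)]
\item Let $x\in K_t$ with $\ip xV\le0$ not be an obstruction. Then $R_Vx\in K_t$, and $R_Vx\in\inte K_t$ if $x\in\inte K_t$.
\item No secant direction $(x'-x)/|x'-x|$, $x,x'\in M_t$, and no unit tangent vector of $M_t$ lies in $\inte\cR_t$.
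\item Let $x$ be an obstruction for $V\in\cR_t$. Then $x,R_Vx\in M_t$. If $\ip xV<0$, then $\kappa_i(R_Vx)\le\kappa_i(x)$. If $\ip xV=0$, then $V\in T_xM_t$.
\item $\cA_t=\inte\cR_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b\in K_t^*$. If $\ip bV\le0$, then $\ip{R_Vx}b>0$. Otherwise $\ip{R_Vx}b\ge\ip xb$.

(ii) If $x\in K_t$ and $x'\in\Sp^{n+1}\setminus K_t$, then $V=(x'-x)/|x'-x|$ satisfies $\ip xV<0$ and $R_Vx=x'$, so $V\notin\cR_t$. Secant and tangent directions are limits of such vectors.

(iii) Since $R_Vx\in K_t$ and $\ip{R_Vx}b\le0$, we have $R_Vx\in M_t$, and $b$ is the inward normal there. If $\ip xV<0$, then $R_V$ maps a neighborhood of $x$ in $K_t$ into $K_t$, which gives the claim. If $\ip xV=0$ and $\ip bV<0$, then for small $s>0$ the point $x\cos s-V\sin s$ lies in $K_t$ and its reflection does not. So $\ip bV=0$.

(iv) By (i) the open set $\cA_t$ lies in $\cR_t$. The reverse inclusion follows from (ii) and (iii).
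\end{proof}

Neither a strong maximum principle nor a Lipschitz bound for $F$ is available. We replace them by a shift in time.

\begin{prop}\label{reflect}
If $s<s'$, then $\cA_s\subset\cA_{s'}$.
\end{prop}

\begin{proof}
Suppose $V_*\in\cA_s\setminus\cA_{s'}$, and choose $\eta>0$ with $\bar B_{\eta(s'-s)}(V_*)\subset\cA_s$. There is a first time $t_0\in(s,s']$ at which $\bar B_{\eta(s'-t_0)}(V_*)$ contains some $V_0\notin\cA_{t_0}$. Then
\begin{equation}\label{ball}
\bar B_{\eta(t_0-t)}(V_0)\subset\cA_t\quad\text{for }s\le t<t_0,
\end{equation}
so $V_0\in\cR_{t_0}$. Let $Z\subset M_{t_0}$ be the compact set of obstructions for $V_0$.

We claim that the speed is positive on $Z$. Suppose that it vanishes at $x\in Z$, and apply Lemma \ref{static}(iii). If $\ip x{V_0}<0$, the speed also vanishes at $R_{V_0}x$. Following both points along the flow, we find a secant direction $V_0+o(t_0-t)$ of $M_t$. If $\ip x{V_0}=0$, then $V_0$ is tangent at $x$. The speed $-\ip{\partial_tx}\nu$ is smooth and non-negative, so its gradient vanishes at $x$. Hence $\partial_t\,dx=0$ there, and $M_t$ has a tangent direction $V_0+o(t_0-t)$. Both cases contradict \eqref{ball} and Lemma \ref{static}(ii).

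We can therefore choose a compact neighborhood $U\subset\Sp^{n+1}$ of $Z$, a time $t_1\in(s,t_0)$ and a neighborhood $\cN\subset\cA_{t_1}$ of $V_0$ with the following properties. For $t\in[t_1,t_0]$ the speed is positive on $M_t\cap U$, and all obstructions for vectors in $\cN$ lie in $\inte U$. Fix $V\in\cN$ and a small $\tau>0$. On the compact set
\[
\mathcal Q=\{(x,t)\colon t_1\le t\le t_0,\ x\in K_{t+\tau}\cap U,\ \ip xV\le0\}
\]
consider $d(x,t)=\dist(R_Vx,\Sp^{n+1}\setminus K_t)$. Positivity of the speed gives $x\in\inte K_t$ on $\mathcal Q$. By Lemma \ref{static}(i) there is $d_0>0$ such that $d\ge2d_0$ wherever $t=t_1$, $x\in\partial U$ or $\ip xV=0$.

Suppose that $d(x,t)\le d_0e^{t_1-t}$ at a point of $\mathcal Q$, and take $t$ minimal. Then $t>t_1$, and equality holds since $(x,t')\in\mathcal Q$ for $t_1\le t'<t$. Also $x\in\inte U$ and $\ip xV<0$. So Lemma \ref{avoid} applies to $R_VK_{t+\tau}$ and $K_t$. If we follow $R_Vx$ and its nearest point on $M_t$ along the two flows, their distance has non-negative derivative at $t$. This contradicts the minimality of $t$.

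Thus $d>0$ on $\mathcal Q$. Letting $\tau\to0$, and using Lemma \ref{static}(i) outside $U$, we obtain $V\in\cR_{t_0}$. Hence $V_0\in\inte\cR_{t_0}=\cA_{t_0}$, a contradiction.
\end{proof}

Define the backwards limit $\cC_\infty$, the subspace $L$ and the integer $m$ by
\[
\cC_\infty=\overline{\textstyle\bigcup_t\cC_t},\qquad L=\cC_\infty\cap(-\cC_\infty),\qquad\dim L=n+1-m.
\]
The nested compact sets $K_t^*$ have a common point, so $0\le m\le n+1$.

\begin{cor}\label{sym}
Every $K_t$ is invariant under $O(L)$. If $m=0$, then $M_t$ is a flow of geodesic spheres.
\end{cor}

\begin{proof}
For $s<t$ we have $\inte K_s\subset\cA_s\subset\cR_t$, so $\cC_\infty\cap\Sp^{n+1}\subset\cR_t$. For a unit vector $V\in L$ this gives $\pm V\in\cR_t$, that is, $R_VK_t=K_t$. These reflections generate $O(L)$.
\end{proof}

\section{Backwards Limit and Classification}\label{limit}

In this section and the next, $M_t$ is a convex, quasi-ancient solution with $m\ge1$. Then no $K_t$ is a hemisphere, so no $\cC_t$ contains a line.

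\begin{lemma}\label{finite}
We have $T_S=\infty$ and $m\le n$.
\end{lemma}

\begin{proof}
Suppose $T_S<\infty$. If $a\in\inte K_s^*$, then $K_s$ lies in a ball around $a$ of radius less than $\pi/2$. The avoidance principle gives $K_t\subset\bar B_{\rho_S(t-s-T_S)}(a)$ for $s<t<0$, and by continuity this holds for all $a\in K_s^*$. For $a\in\bigcap_sK_s^*$ we let $s\to-T_S$ and get $K_t\subset\bar B_{\rho_S(t)}(a)$. Since $\rho_S(t)\to0$ as $t\to0$, there is only one such $a$. Thus $\cC_\infty$ is a half-space and $m=0$, a contradiction.

If $m=n+1$, all $K_t$ lie in a fixed ball of radius less than $\pi/2$. By the avoidance principle the solution cannot be ancient.
\end{proof}

Write $\R^{n+2}=\R^{m+1}\times L$ and $\cC_\infty=\Sigma\times L$. The cone $\Sigma\subset\R^{m+1}$ has non-empty interior and contains no line. By Corollary \ref{sym}, $\Sigma_t=\cC_t\cap\R^{m+1}$ is the projection of $\cC_t$. Fix a unit vector $y_0\in L$ and put
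\[
D_t=\{X\in\R^{m+1}\colon(X,y_0)\in\cC_t\},\qquad r_t(b)=\inf_{X\in D_t}\ip Xb.
\]
The closed convex sets $D_t$ satisfy
\begin{equation}\label{D}
0\notin D_t,\qquad D_t+\Sigma_t\subset D_t\subset\Sigma_t\subset\Sigma,\qquad\inte\Sigma\subset\textstyle\bigcup_tD_t.
\end{equation}
Their boundaries are smooth, because $\R^{m+1}\times\{y_0\}$ meets $\inte\cC_t$.

\begin{lemma}\label{slice}
At $X\in\partial D_t$ let $b$ be the inward unit normal, $k=(k_1,\dots,k_m)$ the principal curvatures and $v$ the inward speed of $\partial D_t$. Put $r=\ip Xb=r_t(b)$ and $N=\sqrt{1+|X|^2}$. Then $r\ge0$, $\max_{M_t}H\ge k_m$, and
\begin{equation}\label{speed}
F(k,r,\dots,r)\le v\le N^2F(N^3k,N^3r,\dots,N^3r).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{D} we have $b\in\Sigma_t^*$, so $r\ge0$. The inward normal of $\partial\cC_t$ at $Z=(X,y_0)$ is $(b,-ry_0)/W$, where $W=\sqrt{1+r^2}\in[1,N]$. By \eqref{cone}, $v=NWF(\kappa)$, and the $n-m$ directions tangent to the $O(L)$-orbit are principal directions of $M_t$ with curvature $Nr/W$. The other principal curvatures are the eigenvalues of $N/W$ times the second fundamental form of $\partial D_t$, with respect to the metric $|Y|^2-\ip YX^2/N^2$. This metric lies between $|Y|^2/N^2$ and $|Y|^2$, so these eigenvalues lie in $[k_i,N^3k_i]$.
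\end{proof}

Write $D^-\e(t)=\liminf_{h\downarrow0}(\e(t)-\e(t-h))/h$.

\begin{lemma}\label{growth}
Let $a\in\inte\Sigma^*$ be a unit vector and $0<\delta<1$. There are $c>0$ and a positive, locally Lipschitz function $\e(t)$, tending to $0$ as $t\to-\infty$, such that
\[
(1-\delta)r_t(a)\le\e\le r_t(a),\qquad D^-\e\ge(1-\delta)F_m(c/\e,\e),\qquad\max_{M_t}H\ge c/\e.
\]
\end{lemma}

\begin{proof}
Write $X=X_0a+X'$ with $X'\perp a$, so that $|X|\le CX_0$ on $\Sigma$. Let $\theta=\sqrt{1-\delta}$. For small $\eta>0$ the function $\Phi=(X_0^2-\eta^2|X'|^2)^{1/2}$ is smooth near $\Sigma\setminus\{0\}$, and on this set
\[
\theta X_0\le\Phi\le X_0,\qquad1\le|D\Phi|\le1/\theta.
\]
Put $\e(t)=\theta\min_{D_t}\Phi$. This function is locally Lipschitz and satisfies the first estimate. By \eqref{D} it is positive and tends to zero.

At a minimum point, $D_t$ touches the hyperboloid $\{\Phi=\e/\theta\}$ from the convex side. The set $\{\Phi=1\}\cap\Sigma$ is compact, so $k_i\ge c/\e$ by scaling. Moreover $r=\Phi/|D\Phi|\ge\e$ by Euler's relation. Following this point backwards in time and using \eqref{speed}, we get $D^-\e\ge\theta|D\Phi|v\ge\theta F_m(c/\e,\e)$.
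\end{proof}

Integrating the differential inequality over an infinite time interval gives
\begin{equation}\label{diverge}
\int_0^1\frac{ds}{F_m(c/s,s)}=\infty.
\end{equation}
In particular $m\le n-1$.

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{sym} it suffices to exclude $m\ge1$. For small $s$ we have $F_m(c/s,s)\ge F_1(c/s,s)$, so \eqref{diverge} contradicts (i).

For (ii), take $a$ and $\e$ as in Lemma \ref{growth}. Every $x=(X,y)\in K_t$ satisfies $\ip Xa\ge\e|y|$ and $\ip Xa\ge|X|/C$. So $\ip xa\ge\e/2$ on $K_t$ when $-t$ is large. On the other hand $K_t$ does not lie in the open ball $B_{\rho_S(t)}(a)$, since it would then stay a fixed distance inside a ball which collapses at time $0$. Hence $\e/2\le\cos\rho_S\le\kappa_S$, and $\kappa_S\max_{M_t}H\ge c/2$. This contradicts (ii).
\end{proof}

Part (i) of Theorem \ref{hom} follows from $F_1(c/s,s)\ge s^pF(1,\dots,1)$ for small $s$. The first statement of part (ii) follows by substituting $q=c/s^2$.

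\section{Homogeneous Speeds of Degree Greater than One}\label{high}

We keep the notation of Section \ref{limit}. The idea is that, for $p>1$, the relative speed $v/r$ is smaller where $r$ is smaller. We first use reflection to find normal directions in which $r$ stays below $r_t(a_1)$ by a definite factor, for a suitable $a_1\in\inte\Sigma^*$.

\begin{lemma}\label{gap}
There are orthonormal vectors $\xi\in\partial\Sigma$ and $a\in\Sigma^*$, a unit vector $a_1\in\inte\Sigma^*$, a number $\omega_*\in(0,1)$ and a neighborhood $\cN\subset\Sp^m$ of $a$ such that $\Sigma$ contains a closed ball with $\xi$ on its boundary, and
\[
r_t(b)\le\omega_*r_t(a_1)\quad\text{for all }b\in\cN,\ t<0.
\]
\end{lemma}

\begin{proof}
Choose $t_j\to-\infty$ and write the point of $D_{t_j}$ nearest to the origin as $d_ja^j$, with $d_j>0$ and $|a^j|=1$. Then $r_{t_j}(a^j)=d_j$. By \eqref{D} we may assume $a^j\to a_*\in\Sigma\cap\Sigma^*$. The interiors of $\Sigma$ and $\Sigma^*$ have a common point $z$, since a vector separating them would lie in $\Sigma^*\cap(-\Sigma)=\{0\}$. For $s>0$ put
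\[
\rho=|a_*+sz|^{-1},\qquad a_0=\rho(a_*+sz)\in\inte\Sigma\cap\inte\Sigma^*.
\]
For large $j$ we have $a_*+sz-a^j\in\Sigma^*$, and therefore
\begin{equation}\label{rho}
r_{t_j}(a_0)\ge\rho d_j.
\end{equation}
As $\Sigma$ is not a half-space, $\dist(a_*,\partial\Sigma)<1$. Fix $s$ so small that $\alpha:=\dist(a_0,\partial\Sigma)<\rho$; note that $\rho<1$. Let $\beta\xi$ be a point of $\partial\Sigma$ nearest to $a_0$, with $\beta>0$ and $|\xi|=1$. Then
\[
a_0=\alpha a+\beta\xi
\]
with a unit vector $a\in\Sigma^*$ orthogonal to $\xi$. The ball $\beta^{-1}\bar B_\alpha(a_0)\subset\Sigma$ has $\xi$ on its boundary. Hence $a$ is the only unit vector in $\Sigma^*$ with $\ip a\xi\le0$.

Put $V_\sigma=\xi\cos\sigma-a\sin\sigma$. We claim that $V_\sigma\in\cA_{t_j}$ for all small $\sigma>0$ and large $j$. If not, along a subsequence there are $V=V_{\sigma_j}\to\xi$, $(X,y)\in K_{t_j}$ and $(B,y')\in K_{t_j}^*$ with
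\[
\ip XV\le0,\qquad\ip BV\le0,\qquad\ip{R_VX}B\le|y||y'|.
\]
Testing $(B,y')$ against the $O(L)$-orbit of $(d_ja^j,y_0)$ gives $|y'|\le d_j|B|$. By \eqref{rho}, $\rho d_j|y|\le\ip X{a_0}$. Thus $X,B\neq0$ and $\rho\ip{R_VX}B\le|B|\ip X{a_0}$. Normalize $X$ and $B$ and pass to limits $\bar X\in\Sigma$ and $\bar B\in\Sigma^*$. Since $\ip{\bar B}\xi\le0$, we have $\bar B=a$. Since $\ip{\bar X}\xi\le0$, we get
\[
\rho\ip{\bar X}a\le\ip{\bar X}{a_0}\le\alpha\ip{\bar X}a.
\]
The middle term is positive and $\alpha<\rho$, so this is impossible. The claim follows.

Fix such a $\sigma$. By Proposition \ref{reflect}, $V_\sigma\in\cR_t$ for all $t$. The vector $a_1=a\cos\sigma+\xi\sin\sigma$ is a positive combination of $a$ and $a_0$, so it lies in $\inte\Sigma^*$. Let $X$ minimize $\ip\cdot{a_1}$ on $D_t$. Since $a_1\perp V_\sigma$, after reflecting $X$ we may assume $\ip X{V_\sigma}\ge0$. Now $a=a_1\cos\sigma-V_\sigma\sin\sigma$ and $|X|\le Cr_t(a_1)$ give
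\[
r_t(b)\le\ip Xb\le(\cos\sigma+C|b-a|)\,r_t(a_1).\qedhere
\]
\end{proof}

Now let $F$ be as in Theorem \ref{hom}(iii). If $m\ge2$, then $F_m(c/s,s)=s^{2\gamma_m-p+o(1)}$, so \eqref{diverge} forces
\begin{equation}\label{gamma}
\gamma_m\ge\tfrac{p+1}2>1.
\end{equation}
Choose $\delta,\vartheta\in(0,1)$ such that $\omega_0=\omega_*/(1-\delta)$ satisfies
\begin{equation}\label{choice}
\omega_0^{(p-1)/2}<\vartheta(1-\delta).
\end{equation}
Let $\e$ and $c$ be given by Lemma \ref{growth} for $a_1$ and $\delta$, and put $\lambda=\e^\vartheta$.

\begin{lemma}\label{stick}
There is $t_0<0$ such that $\lambda(t)\xi\in D_t$ for all $t\le t_0$.
\end{lemma}

\begin{proof}
Fix an even $\ell\ge4$ such that $\beta=\frac{\ell-2}{\ell-1}$ satisfies $p\beta\ge\frac{p+1}2$. Use coordinates $s\xi+X'+wa$ with $X'\perp\xi,a$. By Lemma \ref{gap}, $\Sigma$ contains a circular cone tangent to $\{w=0\}$ along the ray through $\xi$. So near $\xi$ it contains $\{w\ge A|X'|^2/s\}$ for some $A>0$. Let $G_\tau$, $0\le\tau\le\tau_0$, be the graph of
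\[
w=(s-1)^\ell+2A|X'|^2/s+\tau s
\]
over a closed ball around $(s,X')=(1,0)$. We take this ball and $\tau_0$ so small that $G_\tau\subset B_2(0)$, that the upward normals $b$ of $G_\tau$ lie in $\cN$, and that $\partial G_0$ and all $G_\tau$ with $\tau>0$ lie in $\inte\Sigma$. By Euler's relation, at $Y\in G_\tau$ we have
\[
\ip Yb=\ip ab(1-s)^{\ell-1}(1+(\ell-1)s).
\]
Hence the principal curvatures of $G_\tau$ are at most $C$, and at most $C|\ip Yb|^\beta$ if $m=1$.

We have $\dist(0,D_t)\le C\e=o(\lambda)$. By \eqref{D}, every compact $Q\subset\inte\Sigma$ therefore satisfies $\lambda(t)Q\subset\inte D_t$ when $-t$ is large. Choose $t_0$ such that this holds for all $t\le t_0$ with $Q=G_{\tau_0}\cup\bigcup_\tau\partial G_\tau$. Below we decrease $t_0$ further.

Let $0<\tau_1<\tau_0/2$ and $\tau(t)=\tau_1(1+e^t)$. We show that $\lambda(t)G_{\tau(t)}\subset\inte D_t$ for $t\le t_0$, with $t_0$ independent of $\tau_1$. The lemma then follows as $\tau_1\to0$. The inclusion holds for large $-t$. Suppose that it first fails at a time $t\le t_0$, at a point $X=\lambda Y\in\partial D_t$. Then $Y\notin\partial G_{\tau(t)}$, so the two hypersurfaces are tangent at $X$. The point of $\lambda G_{\tau_0}$ above $X$ is interior to $D_t$, so the inward normal $b$ of $D_t$ is the upward one. By Lemma \ref{gap},
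\[
\omega:=r/\e\in[0,\omega_0].
\]
Put $\cF=F_m(c/\e,\e)$. Since the inclusion holds at earlier times,
\begin{equation}\label{lower}
v\ge r\frac{D^-\lambda}\lambda+\lambda\dot\tau s\ip ab>\vartheta(1-\delta)\,\omega\cF.
\end{equation}
We claim that, if $-t_0$ is large,
\begin{equation}\label{upper}
F(k,r,\dots,r)\le\omega_0^{(p-1)/2}\,\omega\cF.
\end{equation}

If $m=1$, then
\[
k_1\le C\lambda^{-1}(r/\lambda)^\beta=C\omega^\beta(\e/\lambda)^{1+\beta}\e^{-1}\le\omega^\beta c/\e,\qquad r\le\omega^\beta\e.
\]
So the left side of \eqref{upper} is at most $\omega^{p\beta}\cF$, which suffices.

If $m\ge2$, then $k_i\le C/\lambda=\omega_1c/\e$ with $\omega_1=C'\e^{1-\vartheta}$. When $\omega\ge\omega_1$, the left side of \eqref{upper} is at most $\omega^p\cF$. When $\omega<\omega_1$, put $\zeta=\e^2/c$, and fix $\eta>0$ with $\gamma_m-\eta>1$ and $4\eta<(1-\vartheta)(p-1)$. By \eqref{tame} the left side is at most
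\[
F_m(\omega_1c/\e,\omega\e)=\omega_1^p\,\frac{F_m(1,\zeta\omega/\omega_1)}{F_m(1,\zeta)}\,\cF\le\omega_1^{p-1}\zeta^{-2\eta}\,\omega\cF,
\]
and $\omega_1^{p-1}\zeta^{-2\eta}\to0$ as $t\to-\infty$. This proves \eqref{upper}.

Finally $|X|\le2\lambda$, so \eqref{speed} gives $v\le(1+C\lambda^2)F(k,r,\dots,r)$. For large $-t_0$ this contradicts \eqref{choice}, \eqref{lower} and \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}(iii)]
Suppose $m\ge1$, and take $t_0$ from Lemma \ref{stick}. Fix $z\in\inte\Sigma_{t_0}$. Then $\ip za>0$, and $\ip zb$ has a positive lower bound for all inward normals $b$ of $D_t$, $t\le t_0$. Hence
\[
w(s,t)=\min\{w\colon s\xi+wz\in D_t\}
\]
is smooth, and convex in $s$. It is non-negative since $\ip\cdot a\ge0$ on $D_t$. By Lemma \ref{stick} and \eqref{D} it vanishes for $s\ge\lambda(t)$. So it is non-increasing in $s$.

Fix $t_1<t_0$, and let constants depend on $t_1$. Each $s$-derivative of $w$ is bounded on $[0,\infty)\times[t_1,t_0]$. The interpolation inequality $\|w^{(i)}\|_\infty\le C\|w\|_\infty^{1-i/j}\|w^{(j)}\|_\infty^{i/j}$ on the half-line $[s,\infty)$ gives, for every $\eta\in(0,1)$, the pointwise bound
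\[
|w_s|+w_{ss}\le C_\eta w^{1-\eta}.
\]
At $X=s\xi+wz$, with $0\le s\le\lambda(t_0)$, the vector $\xi+w_sz$ is tangent to $\partial D_t$. Therefore
\[
r=(w-sw_s)\ip zb,\qquad k_1\le Cw_{ss},\qquad v=\ip zb\,\partial_tw.
\]
The other $k_i$ are bounded by compactness. So \eqref{speed} yields $\partial_tw\le CF_{m-1}(1,w^{1-\eta})$.

For some $\gamma>1$ we have $F_{m-1}(1,\sigma)=O(\sigma^\gamma)$ as $\sigma\to0$. For $m=1$ this is homogeneity, and for $m\ge2$ it follows from \eqref{gamma} and monotonicity. Taking $\eta$ small we get $\partial_tw\le Cw$. Thus $w(\lambda(t_1),t_1)=0$ implies $\lambda(t_1)\xi\in D_{t_0}$. Letting $t_1\to-\infty$ gives $0\in D_{t_0}$, contrary to \eqref{D}. Hence $m=0$, and Corollary \ref{sym} applies.
\end{proof}

\section{Geometric counterexamples}\label{examples}

\subsection{A priori estimates}
In this section $F$ is strictly increasing and homogeneous of degree $p\ge1$, and solutions are strictly convex. They exist for a short time and keep the symmetries of their initial data. By \eqref{evF}, $\min_{M_t}F$ does not decrease. The next lemma adapts estimates of Smoczyk \cite{Sm} and Tso \cite{Tso} to the sphere; compare \cite{AMZ}.

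\begin{lemma}\label{bounds}
Consider a solution on $[t_1,t_2]$.
\begin{enumerate}[(i)]
\item If $K_{t_1}$ contains the closed $d$-neighborhood of $K_t$, then $(p+1)(t-t_1)F\ge\sin d$ on $M_t$.
\item If $B_\rho(e)\subset K_{t_2}$, $\mathsf B\le C_0(1+F)$ and $\mathsf A\ge F^{1+1/p}/C_0$, then $F\le C(1+(t-t_1)^{-1})$, where $C=C(p,\rho,C_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $e'$, the function $w=-\ip\nu{e'}$ satisfies $(\partial_t-\Box)w\ge\mathsf Aw-(p+1)F$ by \eqref{evF}.

(i) The function $\tilde w=w+(p+1)(t-t_1)F$ satisfies $(\partial_t-\Box)\tilde w\ge\mathsf A\tilde w$. If $e'\in K_{t_1}$, it is non-negative at $t_1$, and hence later. Given $x\in M_t$, take $e'=x\cos d+\nu\sin d$.

(ii) Take $e'=e$, so that $w\ge\sin\rho=:2\delta$. At a spatial maximum of $Z=F/(w-\delta)$,
\[
\partial_t\log Z\le\mathsf B-\frac{\delta\mathsf A}{w-\delta}+(p+1)Z\le C(1+Z)-cZ^{1+1/p}.
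\]
The claim follows by comparison with the ordinary differential equation.
\end{proof}

\begin{rem}\label{reg}
Suppose that $0\le u\le R$, that the curvatures are bounded, and that $F^{ij}$ is uniformly elliptic. In graph coordinates the equation for $F$ in \eqref{evF} is then linear and uniformly parabolic, with bounded coefficients. By Krylov and Safonov \cite{KS}, $F$ satisfies a Harnack inequality and an interior H\"older estimate. Suppose further that the curvatures lie in a compact subset of $\Gamma_+$ and that $u(\cdot,t)$ is bounded in some $C^{2,\theta}(\Sp^n)$. Since $\partial_tu$ is bounded, $\nabla^2u$ is also H\"older continuous in time, by interpolation. Schauder estimates then give interior bounds for all derivatives.
\end{rem}

\subsection{Solutions coming out of a lune}

\begin{proof}[Proof of Theorem \ref{hom}(ii), existence]
Put $\psi(q)=F(q,1,\dots,1)$ and suppose that \eqref{osgood} fails. Then $n\ge2$. Write $x=(x_1,y,x_{n+2})$ with $y\in\R^n$. After a rotation the lune is $\{x_{n+2}\ge\sqrt\alpha|x_1|\}$ for some $\alpha>0$. For a strictly convex, $O(n)$-invariant hypersurface, let $\lambda$ be the curvature along the orbits, $\mu$ that of the profile curve, and $q=\mu/\lambda$. Then $F=\lambda\psi(q)$.

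\emph{Step 1: barriers.} For $0<\beta<1$ consider the strictly convex bodies
\[
E_\beta=\{x\in\Sp^{n+1}\colon x_{n+2}\ge0,\ G\le0\},\qquad G=\tfrac12\left(\alpha x_1^2-x_{n+2}^2+\beta|x|^2\right).
\]
They exhaust the interior of the lune as $\beta\to0$. If $Y$ is the unit tangent of the profile curve of $\partial E_\beta$, then
\[
\lambda=\frac\beta{|DG|},\qquad\mu=\frac{\beta+\alpha Y_1^2-Y_{n+2}^2}{|DG|}.
\]
From $\alpha x_1Y_1=x_{n+2}Y_{n+2}$ we get $Y_{n+2}^2\le\alpha Y_1^2$. Hence $1\le q\le Q:=1+\alpha/\beta$. Let $\beta(t)$ solve
\[
\dot\beta=2\beta\psi(Q),\qquad\beta(0)=\tfrac12,\qquad\text{so that}\quad\dot Q=-2(Q-1)\psi(Q).
\]
Since \eqref{osgood} fails, $\beta$ is positive on $(-\infty,0]$, and $\beta\to0$ as $t\to-\infty$. The inward speed of $\partial E_{\beta(t)}$ is $\dot\beta/(2|DG|)=\lambda\psi(Q)\ge F$.

Let $M_t$ be the solution starting from $\partial E_{\beta(-j)}$ at time $-j$. Apply the avoidance principle to $E_{\beta(t+\tau)}$ and let $\tau\downarrow0$. As long as the solution exists and $t\le0$, we get
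\begin{equation}\label{trap}
E_{\beta(t)}\subset K_t\subset\{x_{n+2}\ge\sqrt\alpha|x_1|\}.
\end{equation}

\emph{Step 2: pinching.} Pinching estimates for axially symmetric solutions in the sphere are due to McCoy \cite{Mc}. We need the precise rate. Let $s$ be arc length along the profile curve, $\varrho=|y|$ and $k=\varrho_s/\varrho$. The Codazzi and Gauss equations give
\[
\lambda_s=(\mu-\lambda)k,\qquad\varrho_{ss}=-(1+\lambda\mu)\varrho,
\]
and the flow gives
\[
\partial_t\mu=F_{ss}+(1+\mu^2)F,\qquad\partial_t\lambda=kF_s+(1+\lambda^2)F.
\]
At a point off the axis with $q_s=0$ we have $F_s=\psi\lambda(q-1)k$ and
\[
F_{ss}=\lambda\psi'q_{ss}+\psi\lambda(q-1)\left((q-2)k^2-1-q\lambda^2\right).
\]
Substituting into $\lambda\partial_tq=\partial_t\mu-q\partial_t\lambda$, we find at such a point
\[
\partial_tq=\psi'(q)q_{ss}-2(1+k^2)(q-1)\psi(q).
\]
The two poles are umbilic, so the maximum principle yields
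\begin{equation}\label{pinch}
1\le q\le Q(t).
\end{equation}
This bound does not depend on $j$.

\emph{Step 3: compactness.} We work on bounded time intervals, with constants independent of large $j$. By \eqref{pinch}, $F^{ij}$ is uniformly elliptic and all $\kappa_i$ are comparable to $F$. Lemma \ref{bounds}(ii) and \eqref{trap} bound $F$ from above. Integration along a half great circle gives
\[
2\sqrt\alpha\le u(e_1)+u(-e_1)=\int_0^\pi(u''+u)\sin\phi\,d\phi\le2\max\mathfrak r_n.
\]
So $\max_{M_t}F\ge c$ by \eqref{graph}. By Remark \ref{reg}, $F$ is bounded below by a positive constant and is bounded in some $C^\theta$.

The function $\varrho$ is concave in $s$. Measure $s$ from either pole, up to the maximum of $\varrho$. There $0\le k\le1/s$ and $\lambda_s\ge0$. Hence
\[
0\le c(\mu-\lambda)\le\lambda(\psi(q)-\psi(1))\le F(s)-F(0)\le Cs^\theta,\qquad0\le\lambda_s\le Cs^{\theta-1}.
\]
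So $\lambda$ and $\mu=\lambda\psi^{-1}(F/\lambda)$ are bounded in $C^\theta$. So is $h=\lambda g+(\mu-\lambda)ds^2$, because $\mu-\lambda\le Cs^\theta$ and $|\nabla ds|\le C/s$. Remark \ref{reg} now bounds all derivatives of $u$.

The same estimates for fixed $j$ show that each solution exists up to time $0$. As $j\to\infty$, a subsequence converges smoothly to a strictly convex ancient solution satisfying \eqref{trap} and \eqref{pinch}. By \eqref{trap} its backwards limit is the lune.
\end{proof}

\begin{example}\label{rate}
Let $n\ge2$ and $F=(\sum_i\kappa_i^{-l})^{-1/l}$ with $l>0$. Then $\psi(1)=n^{-1/l}$ and $\psi(\infty)=(n-1)^{-1/l}$. On the solution just constructed, $\lambda$ is maximal where $\varrho$ is. There $\lambda^2=\varrho^{-2}-1$, and $\varrho^2\ge1-\beta$ by \eqref{trap}. Hence
\[
H\le nQ\lambda\le C\beta^{-1/2}\le Ce^{-\psi(\infty)t},\qquad\text{while}\quad\cos\rho_S=e^{\psi(1)t}.
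\]
Given $\eta>0$, choose $l$ with $\psi(\infty)<(1+\eta)\psi(1)$. Then $\kappa_S^{1+\eta}\max_{M_t}H\to0$. So the exponent in Theorem \ref{main}(ii) is optimal.
\end{example}

\subsection{An oscillating speed}

\begin{proof}[Proof of Theorem \ref{hom}(iv)]
\emph{Step 1: the speed.} Let $b_1=1/2$, and write $\delta_i=b_i^{4p}$. Given $b_1,\dots,b_i$, use $p>1$ to choose $s_i\in(0,1/i)$ with $s_i\sum_{l\le i}b_l/\delta_l\le s_i^{1/p}$, and put $b_{i+1}=\min(b_i/2,s_i^2)$. With $\tilde H=\sum_l\kappa_l^{-1}$ define
\[
f=\sum_{i=1}^\infty\frac{b_i}{H^{-1}+\delta_i\tilde H},\qquad F=f^p.
\]
The series converges locally uniformly on $\bar\Gamma_+$, and with all derivatives on $\Gamma_+$. So $F$ satisfies Assumption \ref{ass} and is strictly increasing. Harmonic sums of positive concave functions are concave. Hence both $f$ and
\[
f_*(\kappa):=f(\kappa_1^{-1},\dots,\kappa_n^{-1})^{-1}=\Big(\sum_i\frac{b_i}{\tilde H^{-1}+\delta_iH}\Big)^{-1}
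\]
are concave. Keeping a single term of the series, we see that
\begin{equation}\label{big}
F_1(1,\delta_i)\ge(n+1)^{-p}\delta_i^{1/4},\qquad\lim_{q\to\infty}F_1(q,1)=\infty.
\end{equation}
On the other hand $f\le\sum_lb_l\min(H,\kappa_{\min}/\delta_l)$. As $n\ge3$, this gives $F_2(1/s_i,s_i)\le(2n+1)^ps_i$. So $F_2(1/s,s)\le Cs_i$ on $[s_i/2,s_i]$, and
\begin{equation}\label{small}
\int_0^1\frac{ds}{F_2(1/s,s)}=\infty.
\end{equation}

\emph{Step 2: regularity.} Consider a solution with $0\le u\le R$ and $F\ge c>0$. We show that it satisfies interior estimates of all orders, with curvatures in a compact subset of $\Gamma_+$. The function $f_*^{-p}$ is convex, which means
\[
\left(F^{kl,rs}+2F^{kr}(h^{-1})^{ls}\right)\eta_{kl}\eta_{rs}\ge0
\]
for symmetric $\eta$; compare \cite{An}. By the Codazzi equation, this disposes of the gradient terms when \eqref{evh} is rewritten as an equation for $h^{-1}$. At a spatial maximum of the largest eigenvalue of $h^{-1}$ we obtain
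\[
\partial_t\kappa_1\ge(\mathsf A-\mathsf B)\kappa_1-(p-1)F\kappa_1^2+(p+1)F\ge F,
\]
since $\mathsf A\ge pF\kappa_1$ and $\mathsf B\kappa_1\le pF$. So $\kappa_1$ has a positive lower bound after any positive time, and then $\mathsf B\le CF$. Concavity of $f_*$ gives $f^{-2}\sum_i\kappa_i^2\,\partial f/\partial\kappa_i\ge f_*(1,\dots,1)$, so $\mathsf A\ge cF^{1+1/p}$. Lemma \ref{bounds}(ii) bounds $F$, and then \eqref{big} bounds $\kappa_n$.

By Remark \ref{reg}, $F^{1/p}$ is bounded in a H\"older norm. At each time $u$ therefore solves a uniformly elliptic equation $f(\kappa)=F^{1/p}$ which is concave in $\nabla^2u$ and has H\"older continuous data. Caffarelli's estimate for such equations \cite[Theorem 8.1]{CC} bounds $u$ in some $C^{2,\theta}$, and Remark \ref{reg} bounds all derivatives.

\emph{Step 3: approximating solutions.} Write $z=(z',z'')\in\R^2\times\R^{n-1}$. For $a\ge b>0$ let $u_{a,b}=(a^2|z'|^2+b^2|z''|^2)^{1/2}$, the support function of an ellipsoid. Its radii $\mathfrak r_i$ lie in $[b^2/a,a^2/b]$. One of them equals $a^2/u_{a,b}\ge a$, and $n-2$ of them equal $b^2/u_{a,b}\le b$.

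Start the flow from $u_{1,1/j}$, $j\ge4$. The solution is invariant under $O(2)\times O(n-1)$, and $u\ge|z'|$. Let $\tau(t)=u((0,z''),t)$ for $|z''|=1$, so that $x=(0,z'',\tau)/\sqrt{1+\tau^2}\in K_t$. While $\tau\le1$ we have $\sqrt{1+\tau^2}-\tau\ge\sqrt2-1>1/4$. So $e-x$ lies in a fixed compact subset of $\{w>u_{1,1/4}\}$, which is interior to the initial cone. For $x'$ in a fixed ball around $e$, Proposition \ref{reflect} shows that $V=(x'-x)/|x'-x|\in\cR_t$, and so $x'=R_Vx\in K_t$. Thus $u\le R$ while $\tau\le1$, with $R\ge1$ independent of $j$.

By Step 2 and the monotonicity of $\min F$, the solution exists until $\tau=1$, which happens in finite time. Shift time so that $\tau(0)=1$, and let $t_j<0$ be the initial time. By \eqref{graph},
\begin{equation}\label{two}
\Lambda^{-p}F(\mathfrak r(u))\le\partial_tu\le\Lambda F(\mathfrak r(u))\quad\text{on }[t_j,0].
\end{equation}
Let $\dot\e=C_1F_2(1/\e,\e)$ and $\e(0)=1/2$, where $C_1>\Lambda(R^2+1)^p$. By \eqref{small}, $\e$ is positive on $(-\infty,0]$. The function $\bar u=u_{R,\e}+\e$ satisfies $\partial_t\bar u\ge\dot\e>\Lambda F(\mathfrak r(\bar u))$. If $\tau<\e$ at some time, then $u\le R|z'|+\tau|z''|<\bar u$ at that time. By \eqref{two}, $u<\bar u$ persists, which gives $\tau(0)<1$. This contradiction shows that $\tau\ge\e$ on $[t_j,0]$. In particular $t_j\to-\infty$.

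\emph{Step 4: a lower speed bound.} Let $t_j\le t\le-1$ and $\rho=\e(t)/2$. Since $u\ge\max(|z'|,\tau|z''|)$, we have $\bar B_\rho(0)\subset P_t$. Let $Y\in\partial P_t$. Both factors of $\R^2\times\R^{n-1}$ have dimension at least two, so the orbit of $Y$ contains a round circle through $Y$ centered at $0$. The disc $\Delta$ that it bounds lies in $P_t$.

For $\sigma=\sqrt{\delta_i}$, the set $(1-\sigma)\Delta+\sigma\bar B_\rho(0)\subset P_t$ contains an ellipsoid through $(1-\sigma)Y$ whose support function $\underline u$ is a rotated copy of $u_{(1-\sigma)|Y|,\sigma\rho}$. All its radii are at least $\delta_i\rho^2/R$, and one is at least $\rho/2$. By \eqref{big}, $\Lambda^{-p}F(\mathfrak r(\underline u))\ge c\sqrt\sigma$, with $c=c(n,p,\rho,R)$. The maximum principle and \eqref{two} give
\[
u(\cdot,t+1)\ge\underline u+c\sqrt\sigma\ge\ip Y\cdot-R\sigma+c\sqrt\sigma\quad\text{on }\Sp^n.
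\]
Choose $i$ so large that $c'=c\sqrt\sigma-R\sigma>0$. Taking the supremum over $Y$ yields $u(\cdot,t+1)\ge u(\cdot,t)+c'$. By Lemma \ref{bounds}(i), $F$ has a positive lower bound on each bounded time interval, uniformly for large $j$.

By Step 2, a subsequence converges smoothly to a strictly convex ancient solution. Its backwards limit lies in $\{w\ge|z'|\}$ and so is not a hemisphere. Hence the solution is not a flow of geodesic spheres.
\end{proof}

\end{document}
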